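# A short proof of the characterization of abelian normal subloops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanovský and Vojtěchovský characterized the normal subloops that are abelian in the sense of commutator theory in three ways: by inner words, by commutators and associators, and by abelian extensions. Their proof rests on their fundamental theorem on commutators in loops and on eight computations with generators of inner mapping groups. We prove the full theorem directly from the definitions, using neither the fundamental theorem nor any generating set.

## 1. The theorem

Let $(Q,\cdot,\backslash,/,1)$ be a loop, finite or infinite. Juxtaposition binds more tightly than the dot. The translations $L_x(y)=xy$ and $R_x(y)=yx$ generate the group $\operatorname{Mlt}(Q)$. Its elements that fix $1$ are the *inner mappings*. As in [SV2], put

$$T_x=R_x^{-1}L_x,\qquad L_{x,y}=L_{xy}^{-1}L_xL_y,\qquad R_{x,y}=R_{yx}^{-1}R_xR_y,$$

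$$[x,y]=T_x(y)/y,\qquad [x,y,z]=R_{z,y}(x)/x .$$

Thus $[x,y]=1$ means $xy=yx$, and $[x,y,z]=1$ means $xy\cdot z=x\cdot yz$.

A *word* $W$ is a formal product of letters $L_s^{\pm1}$ and $R_s^{\pm1}$, where each $s$ is a loop term in variables $\bar x$. Substituting a tuple $\bar u$ from $Q$ gives $W_{\bar u}\in\operatorname{Mlt}(Q)$. Note that $W_{\bar x}(z)$ is a loop term in $\bar x$ and $z$. The word is *inner* if $W_{\bar x}(1)=1$ holds in all loops.

Let $A$ be a normal subloop of $Q$. Write $x\equiv y$ if $x$ and $y$ have the same image in $Q/A$. Equivalently, $x/y\in A$, that is, $x=ay$ for a unique $a\in A$. Translations and their inverses preserve $\equiv$, so every inner mapping permutes the class $A$ of $1$.

By the definition of the commutator ([FM]; [SV1, §2]), the equality $[A,A]_Q=1$ means that the *term condition* holds: for every loop term $t$ and all $p\equiv q$ and $u_i\equiv v_i$ in $Q$,

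$$t(p,\bar u)=t(p,\bar v)\quad\Longrightarrow\quad t(q,\bar u)=t(q,\bar v).\tag{TC}$$

In this case $A$ is called *abelian in $Q$*.

Finally, suppose that $A$ is a commutative group, written additively for the moment, and let $F\cong Q/A$. A *loop cocycle* consists of $\varphi_{x,y},\psi_{x,y}\in\operatorname{Aut}(A)$ and $\theta_{x,y}\in A$, for $x,y\in F$, with $\varphi_{x,1}=\psi_{1,x}=\mathrm{id}$ and $\theta_{x,1}=\theta_{1,x}=0$. It defines a multiplication on $A\times F$ by

$$(a,x)(b,y)=\bigl(\varphi_{x,y}(a)+\psi_{x,y}(b)+\theta_{x,y},\ xy\bigr).\tag{E}$$

We call $Q$ an *abelian extension of $A$ by $Q/A$* if, for some loop cocycle, there is an isomorphism $A\times F\to Q$ carrying $A\times\{1\}$ onto $A$. The construction goes back to [MTLBD].

**Theorem** (Stanovský and Vojtěchovský [SV2, Theorem 4.1]). *For a normal subloop $A$ of a loop $Q$, the following are equivalent.*

- **(A1)** $[A,A]_Q=1$.
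- **(A2)** *$W_{\bar u}W_{\bar v}^{-1}$ is the identity on $A$ whenever $W$ is an inner word and $u_i/v_i\in A$ for all $i$.*
- **(A3)** *Every inner mapping restricts to an automorphism of $A$, and*
$$[a,b]=[a,b,x]=[a,x,b]=[x,a,b]=1,\qquad [a,x,u]=[a,x,v]$$
*for all $a,b\in A$ and $x,u,v\in Q$ with $u/v\in A$.*
- **(A4)** *$Q$ is an abelian extension of $A$ by $Q/A$.*

Since inner mappings permute $A$, condition (A2) says that $W_{\bar u}$ and $W_{\bar v}$ agree on $A$.

## 2. Previous work and what is new

The only complete proof I know is the original one in [SV2]. It has four main ingredients.

1. The fundamental theorem of [SV1, Theorems 2.1 and 2.2]. This describes the commutator through generators of the *total* inner mapping group, which also involves the maps $y\mapsto y\backslash x$.
2. Generating sets for the inner and the total inner mapping group.
3. For (A2)⇒(A3), a lemma on divisions and three separate computations, showing that $T_x$, $R_{x,y}$ and $L_{x,y}$ are multiplicative on $A$.
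4. For (A4)⇒(A1), the evaluation of five families of generators in the coordinates (E), which the authors call "a lengthy but straightforward calculation".

Barnes [B] later strengthened the fundamental theorem by showing that $T_x$, $L_{x,y}$ and $R_{x,y}$ suffice; I rely on the statement of her result in [DV1, §2]. It gives (A1)⇔(A2) and reduces the five evaluations to three. The resulting proof still needs a general commutator theorem and the computations in item 3.

Drápal and Vojtěchovský [DV1, DV2] quote the theorem from [SV2] and derive simpler criteria for Moufang loops. The general theory of abelian congruences [FM, W] gives analogues of (A1)⇔(A4), but does not address (A2) or (A3).

**The proof below removes all four ingredients and quotes no result.** Two changes make this possible.

- We apply (A2) to the word $R_{g(z)}^{-1}gR_z$, where $g$ is an *arbitrary* inner mapping. The automorphism property then follows at once from $b\equiv1$. This replaces item 3 and the generators of the inner mapping group.
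- We verify (TC) for all terms at once, because they are affine in the coordinates (E). No coefficient has to be computed. This replaces items 1 and 4 and the total inner mapping group.

The remaining ideas are not new. The order of the implications, the derivation of the identities in (A3), and the cocycle are from [SV2]. The step (A1)⇒(A2) is the easy half of the theorem of [SV1]. For translations $g$, the maps $R_{g(z)}^{-1}gR_z$ are the Schreier generators used in [SV1, §3]. The last step is the standard argument that modules satisfy the term condition, applied class by class.

## 3. The proof

For $g\in\operatorname{Mlt}(Q)$ and $x\in Q$, put $g^x=R_{g(x)}^{-1}\,g\,R_x$. This map fixes $1$, so it is an inner mapping. By its definition,

$$g(ax)=g^x(a)\cdot g(x).\tag{1}$$

Throughout, $a$ and $b$ denote elements of $A$.

### (A1) ⇒ (A2)

Let $W$ be an inner word, let $u_i\equiv v_i$, and put $t(z,\bar x)=W_{\bar x}(z)$. Then $t(1,\bar u)=1=t(1,\bar v)$. Since $1\equiv a$, (TC) gives $W_{\bar u}(a)=W_{\bar v}(a)$.

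### (A2) ⇒ (A3)

Let $g$ be an inner mapping, and write $g=W_{\bar u}$ for some word $W$. Whether or not $W$ is inner, $R_{W_{\bar x}(z)}^{-1}W_{\bar x}R_z$ is an inner word in $\bar x,z$. Its values at $(\bar u,b)$ and $(\bar u,1)$ are $g^b$ and $g^1=g$. By (A2) they agree on $A$, so (1) gives

$$g(ab)=g^b(a)\,g(b)=g(a)\,g(b).$$

Hence $g$ restricts to an automorphism of $A$.

If $u\equiv v$, then (A2) gives $R_{u,x}(a)=R_{v,x}(a)$, that is, $[a,x,u]=[a,x,v]$. By (A2) we may also replace a subscript lying in $A$ by $1$, which gives

$$T_a(b)=b,\qquad R_{x,b}(a)=a,\qquad R_{b,x}(a)=a,\qquad L_{x,a}(b)=b.$$

These say, in order, that $[a,b]$, $[a,b,x]$, $[a,x,b]$ and $[x,a,b]$ equal $1$.

### (A3) ⇒ (A4)

Since $[a,b]=[a,b,x]=1$, the subloop $A$ is a commutative group, and

$$a\cdot bx=ab\cdot x\qquad(x\in Q).\tag{2}$$

Let $\varphi_{x,y}$ and $\psi_{x,y}$ be the restrictions to $A$ of the inner mappings $(R_y)^x$ and $(L_x)^y$. They are automorphisms by (A3). As $\varphi_{x,y}(a)=[a,x,y]\,a$, the last identity of (A3) gives $\varphi_{x,by}=\varphi_{x,y}$. Applying (1) to $R_{by}$ and then to $L_x$, we get

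$$ax\cdot by=\varphi_{x,y}(a)\cdot(x\cdot by)=\varphi_{x,y}(a)\cdot\bigl(\psi_{x,y}(b)\cdot xy\bigr).\tag{3}$$

Choose a set $F\ni1$ of representatives of the classes of $\equiv$. For $x,y\in F$, write $xy=\theta_{x,y}\cdot(x\circ y)$ with $\theta_{x,y}\in A$ and $x\circ y\in F$. Then $(F,\circ)\cong Q/A$, and (2) turns (3) into

$$ax\cdot by=\bigl(\varphi_{x,y}(a)\,\psi_{x,y}(b)\,\theta_{x,y}\bigr)\cdot(x\circ y).$$

This is (E) in multiplicative notation. The definitions give $\varphi_{x,1}=\psi_{1,x}=\mathrm{id}$ and $\theta_{x,1}=\theta_{1,x}=1$. So the bijection $(a,x)\mapsto ax$ is the required isomorphism.

### (A4) ⇒ (A1)

Identify $Q$ with $A\times F$ under (E), so that $(a,x)\equiv(b,y)$ if and only if $x=y$. Call an operation $t$ on $Q$ *affine* if, for each fixed $x_0,\dots,x_n\in F$, there are $y\in F$, $c\in A$ and endomorphisms $\alpha_i$ of $A$ such that

$$t\bigl((a_0,x_0),\dots,(a_n,x_n)\bigr)=\Bigl(c+\sum_{i=0}^n\alpha_i(a_i),\ y\Bigr)\qquad\text{for all }a_i\in A.$$

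Multiplication is affine by (E). So are both divisions, since they amount to solving $\varphi(a)+\psi(b)+\theta=d$ for $a$ or for $b$, where $\varphi$ and $\psi$ are automorphisms. Projections and the constant $1$ are affine, and a composite of affine operations is affine. Hence every term is affine.

The four argument lists in (TC) have the same $F$-coordinates, so the same $y$, $c$ and $\alpha_i$ serve for all of them. Write $u_i=(a_i,x_i)$ and $v_i=(b_i,x_i)$ for $1\le i\le n$. In each equality of (TC), the constant $c$ and the contribution of the first argument cancel. Both equalities therefore say

$$\sum_{i=1}^n\alpha_i(a_i)=\sum_{i=1}^n\alpha_i(b_i).$$

So (TC) holds, and the theorem is proved. ∎

## 4. Two by-products

Nothing in this section is needed for the theorem.

**Total inner mappings.** Allow words to contain also the letters $M_s^{\pm1}$, where $M_x(y)=y\backslash x$, and enlarge $\operatorname{Mlt}(Q)$ accordingly. The first two steps of the proof apply unchanged. Hence (A1) is also equivalent to (A2) for these more general words, which is the form in which [SV2] uses (A1). It also follows that, under (A1), all total inner mappings restrict to automorphisms of $A$. In [SV2] this takes two further computations.

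**A criterion using only commutators and associators.** The authors of [SV2, §4] report that they did not find a compact characterization purely in terms of commutators and associators. The descriptions in [SV1] use several kinds of associators. Identity (1) gives a criterion that uses only the two brackets of Section 1.

**Proposition.** *A normal subloop $A$ is abelian in $Q$ if and only if*

$$[x,a]=[u,a],\qquad [a,x,y]=[a,u,v],\qquad [x,a,y]=[u,a,v]$$

*for all $a\in A$ and all $x\equiv u$, $y\equiv v$ in $Q$.*

*Proof.* Each bracket equals $1$ when $a=1$, so (TC) implies the three identities.

Conversely, assume them. Then $[b,a]=[1,a]=1$ and $[a,b,x]=[a,1,x]=1$, so $A$ is a commutative group and (2) holds. Define the permutations $\varphi_{x,y}$ and $\psi_{x,y}$ of $A$ as before. By the first two identities, $T_x(a)$ and $\varphi_{x,y}(a)$ depend only on $a$ and the classes of $x$ and $y$. In particular, (3) holds.

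Put $c=[x,a,y]$, which lies in $A$ because $c\equiv[x,1,y]=1$. Then $cx\cdot ay=xa\cdot y=T_x(a)x\cdot y$. By (2) and (3), this gives

$$\varphi_{x,y}(c)\,\psi_{x,y}(a)=\varphi_{x,y}(T_x(a)).$$

By the third identity, $\psi_{x,y}$ therefore also depends only on the classes of $x$ and $y$.

Expanding both sides of $g(ab\cdot x)=g(a\cdot bx)$ by (1) and (2) gives

$$g^x(ab)=g^{bx}(a)\,g^x(b).$$

When $g$ is a translation, we have just shown that $g^{bx}$ and $g^x$ agree on $A$. Hence $\varphi_{x,y}$ and $\psi_{x,y}$ are automorphisms. The proof of (A3)⇒(A4) now continues from (3) without change, so $A$ is abelian in $Q$. ∎
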